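\documentclass[11pt,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title{Nondegenerate spherical gravitational waves with arbitrary profile in $R^{1+d}$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
General relativity admits no spherically symmetric gravitational wave in vacuum. The known Vaidya-like vacuum wave of $R^{1+d}$ gravity has flat wave fronts and $R=0$, where the field equation degenerates. We prove that for every nonzero $d$ in $(-1/2,1/4)$ the full nonlinear vacuum equation has waves with round fronts and nowhere vanishing $R$. The scalar and both tensor polarizations can be prescribed freely at null infinity over any finite interval of retarded time. A wave leaves behind either an exact Clifton--Barrow black hole or an exact Friedmann universe. In the first case we derive a mass loss law for spherical waves. In the second case the spacetime is future geodesically complete. As $d\to0^\pm$ it converges, faster than any power of $d$, to two different radiating metrics, which are not Ricci-flat when the scalar mode is present.
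\end{abstract}

\maketitle

A spherical wave is the simplest form of radiation in acoustics and in scalar field theory. Birkhoff's theorem excludes it from vacuum general relativity. In $f(R)$ gravity the metric has one more degree of freedom, and the theorem fails. One may ask whether an arbitrarily small deformation of the Einstein action supports spherical waves at the nonlinear level, and what becomes of them when the deformation is removed.

Zhang studied these questions for $f=R^{1+d}$ \cite{zhang}. He obtained Vaidya-like metrics with a free mass function $M(u)$, and proposed that the vacuum wave among them is a non perturbative effect. This result has two restrictions. First, the metric is a vacuum solution only for flat wave fronts, while round fronts need a null fluid. Second, the vacuum wave has $R=0$. For $d>0$ both $f$ and $f_R$ vanish there, so every scalar-flat metric solves the field equation. Such degenerate solutions are analyzed in \cite{degenerate}. For $d<0$, $f_R$ diverges at $R=0$.

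Several other works bear on the problem. Clifton found a nonstatic spherical vacuum solution of this theory, without a free function, and studied linear perturbations \cite{clifton}. Spherical radiation is treated perturbatively in \cite{ky}, and strong restrictions on the generalized Vaidya ansatz are derived in \cite{chakra}. LeFloch and Ma recently constructed global small-data solutions for theories of the type $R+{\rm const}\cdot R^2$, and proved that well-prepared ones converge to solutions of general relativity \cite{lm}. Their hypotheses exclude $R^{1+d}$ with small $d$, which is not smooth at $R=0$.

In this letter we remove both restrictions. We give up a closed form and construct the waves from their profile at null infinity. Solving backwards from infinity is an established strategy \cite{dhr,ls,hintz}, as is the use of a generalized wave gauge \cite{gauge}. What we add is a choice of variables and gauge in which the leading first order couplings cancel on two backgrounds of $R^{1+d}$ gravity.

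We take $f(R)=R|R|^d$, which equals $R^{1+d}$ for $R>0$, with $-1/2<d<1/4$ and $d\neq0$. The vacuum equation for the physical metric $\bg$ is
\be
FR_{ab}-\tfrac12 f\,\bg_{ab}-\nabla_a\nabla_bF+\bg_{ab}\Box F=0,\qquad F=f_R=(1+d)|R|^d.
\label{field}
\en
We call a solution nondegenerate if $R$ vanishes nowhere. Put $\epsilon={\rm sgn}\,d$, $\tilde g=F\bg$ and $\phi=\epsilon\sqrt{3/2}\,\ln F$. By the standard conformal equivalence \cite{review}, nondegenerate solutions with a given sign of $R$ correspond one to one to solutions of
\be
\tilde R_{ab}=\phi_a\phi_b+V\tilde g_{ab},\qquad \tilde\Box\phi=\lambda V,\qquad V=V_0e^{\lambda\phi},
\label{ES}
\en
\be
\lambda=\sqrt{\frac23}\,\frac{1-d}{|d|},\qquad V_0={\rm sgn}(dR)\,\frac{|d|}{2}(1+d)^{-1-1/d}.
\en
Indices on scalars denote derivatives. Our range of $d$ is the range $\lambda>\sqrt6$.

The waves will travel on backgrounds of the form
\be
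\tilde g=e^{\bar\psi}\hat g,\qquad \hat g=-dt^2+d\rho^2+L(\rho)^2d\omega^2,\qquad \phi=\bar\phi,
\en
where $d\omega^2$ is the round metric on $\mathbb S^2$. We set $u=t-\rho$ and $\bar r=e^{\bar\psi/2}L$. The physical background metric is $\Theta^2\hat g$ with $\Theta^2=e^{\bar\psi-\epsilon\sqrt{2/3}\,\bar\phi}$. Each background comes with constants $\kappa,n,\beta$ and the function $\chi=\bar\psi-\kappa\bar\phi$.

For $dR<0$ we take the Clifton--Barrow black hole \cite{cb}, which is the static member of Zhang's round family. In the Einstein frame it reads \cite{chm}
\be
\tilde g=-r^{2\nu}\Delta\,dt^2+\frac{1-\nu^2}{\Delta}dr^2+r^2d\omega^2,\qquad
\Delta=1-\frac{2M}{r^{1+\nu}},\qquad \bar\phi=\kappa\ln\frac r{r_0},
\label{BH}
\en
with $\kappa=-2/\lambda$, $\nu=\kappa^2/2<1/3$ and $V_0r_0^2=-\nu/(1-\nu)$. Here $d\rho=\sqrt{1-\nu^2}\,dr/(r^\nu\Delta)$, $e^{\bar\psi}=r^{2\nu}\Delta$ and $\chi=\ln\Delta+{\rm const}$. We put $n=2\nu/(1-\nu)$ and $\beta=1+n$.

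For $dR>0$, where $f_{RR}>0$, we take the flat Friedmann solution of (\ref{ES}), see \cite{russo}. Let $L=\rho$, $\kappa=-\sqrt{2/3}$, $n=1$, $\ell=\lambda/\sqrt6$, $\beta=3(\ell-1)$ and $p=2/[3(\ell^2-1)]$. In terms of a parameter $\tau$,
\be
\begin{gathered}
e^{\bar\psi}=\tau(1+w)^p,\qquad \bar\phi=-\sqrt{3/2}\,\ln[\tau(1+w)^{\ell p}],\\
dt=(1+w)^pd\tau,\qquad w=\frac{(\ell+1)V_0}{\beta}\,\tau^{-\beta}.
\end{gathered}
\label{FRW}
\en
To verify it, put $q=2w/[(\ell+1)(1+w)]$ and compute
\[
\partial_te^{\bar\psi}=1-q,\quad e^{\bar\psi}\partial_t\bar\phi=-\sqrt{3/2}\,(1-\ell q),\quad
e^{3\bar\psi}V=-\tfrac12e^{\bar\psi}\partial_tq=\tfrac34[(1-q)^2-(1-\ell q)^2].
\]
These identities give the Friedmann equations and the scalar equation. In this case $\chi=-2\ln(1+w)/[3(\ell+1)]$.

Let $D$ be the connection of $\hat g$. We measure tensors with the Riemannian metric $\hat g+2dt^2$, which is $D$-parallel. In the zone $|u|\le t/2$, $t$ large, let $\mathcal B^\mu$ denote the spherically symmetric tensors $s$ with $D^js=O(t^{-\mu-j})$ for all $j$. The symbol $\simeq$ means that a ratio lies between two positive constants. Both backgrounds satisfy
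\be
L\simeq t,\quad e^{\bar\psi}\simeq t^n,\quad D\ln L,\ D\bar\psi,\ D\bar\phi\in\mathcal B^1,\quad
e^{\bar\psi}V(\bar\phi)\in\mathcal B^2,\quad D\chi\in\mathcal B^{1+\beta},
\label{B}
\en
with $0<n\le1$ and $\beta>0$. In particular the curvature of $\hat g$ lies in $\mathcal B^2$. We set $\theta=\min(n/2,\beta)$.

A profile consists of a smooth function $\Psi(u,\omega)$ and a smooth trace-free symmetric tensor $\sigma_{AB}(u,\omega)$ on $\mathbb S^2$. Both vanish for $u\ge0$ and are independent of $u$ for $u\le-u_0$, for some $u_0>0$. There is no condition on their size. We extend $\sigma$ to spacetime with orthonormal components independent of $\rho$ at fixed $u$. A dot denotes $\partial_u$.

{\bf Theorem.} {\it Fix $d$, either background, and any profile. There are $\alpha>0$, $t_0$, and a smooth nondegenerate solution of (\ref{field}) on $\mathcal U=\{t\ge t_0,\ u\ge-\alpha t\}$ which equals the background for $u\ge0$. On every bounded interval of $u$,
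\be
\bg=\Theta^2\Big[\hat g+\frac{\sigma-\epsilon\sqrt{2/3}\,\Psi\,\hat g}{\bar r}+O\Big(\frac{t^{-\theta}}{\bar r}\Big)\Big],\qquad
\phi=\bar\phi+\frac{\Psi}{\bar r}+O\Big(\frac{t^{-\theta}}{\bar r}\Big),
\label{main}
\en
and all derivatives of the errors obey the same bound. Moreover:

(a) If $\sigma=0$ and $\Psi=\Psi(u)$, the solution is spherically symmetric. On the black hole background, the mass function defined in (\ref{massdef}) has the limit at null infinity
\be
M(u)=M+\tfrac12\sqrt{1-\nu^2}\int_u^0\dot\Psi^2\,du'.
\label{loss}
\en

(b) On the Friedmann background, $\mathcal U$ contains a complete spacelike slice $\mathbb R^3$ which is a Cauchy surface for its future. All causal geodesics are future complete.

(c) On the Friedmann background, $\alpha$ and $t_0$ can be chosen independently of $d$ for $0<|d|\le1/20$. There are two scalar-flat metrics $\bg_\pm$, independent of $d$, such that for every $m$ and every compact $\mathcal K\subset\mathcal U$,
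\be
\|\bg-\bg_\epsilon\|_{C^m(\mathcal K)}\le C_{m,\mathcal K}\,e^{-1/(2|d|)}.
\label{limit}
\en
They are not Ricci-flat if $\Psi\not\equiv0$.}

We begin the proof by reducing (\ref{ES}) to a wave equation. Write
\be
\phi=\bar\phi+X,\qquad \psi=\bar\psi+\kappa X,\qquad \tilde g=e^\psi g,\qquad g=\hat g+h.
\en
Thus $\psi-\kappa\phi=\chi$ is not perturbed. Letting the conformal factor follow the scalar is suggested by Kaluza--Klein reduction. In what follows $\nabla$, $\Box$ and $R_{ab}$ belong to $g$, and $\Box_\psi=\Box+\psi^a\nabla_a$. The residuals of (\ref{ES}) are
\[
\mathcal E_{ab}=\tilde R_{ab}-\phi_a\phi_b-V\tilde g_{ab},\qquad \mathcal S=e^\psi(\tilde\Box\phi-\lambda V)=\Box_\psi\phi-\lambda e^\psi V.
\]
The conformal transformation of the Ricci tensor gives
\be
\mathcal E_{ab}+\frac\kappa2\mathcal Sg_{ab}=R_{ab}-\nabla_a\nabla_b\psi+\frac12\psi_a\psi_b-\phi_a\phi_b
-\Big[\frac12\Box_\psi\chi+\Big(1+\frac{\kappa\lambda}2\Big)e^\psi V\Big]g_{ab}.
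\label{conf}
\en
Introduce the gauge one-form
\be
\Upsilon_a=\Gamma_a-\kappa X_a+h_{ac}D^c\bar\psi+(\kappa\bar\psi_a-2\bar\phi_a)X,\qquad
\Gamma_a=g^{bc}\big(D_bh_{ca}-\tfrac12D_ah_{bc}\big).
\label{Ups}
\en
We shall solve the reduced system
\be
\mathcal E_{ab}+\frac\kappa2\mathcal Sg_{ab}=\nabla_{(a}\Upsilon_{b)},\qquad \mathcal S=-\phi^a\Upsilon_a,
\label{red}
\en
and afterwards prove that $\Upsilon=0$.

Let $\doteq$ mean equality of linearizations up to terms $\mathcal B^2\cdot(h,X)$ and $\mathcal B^{1+\beta}\cdot D(h,X)$. By (\ref{B}), the last term of (\ref{conf}) contributes only such terms. For the others,
\begin{align*}
\delta R_{ab}&\doteq-\tfrac12\hat\Box h_{ab}+D_{(a}\Gamma_{b)},\\
-\delta(\nabla_a\nabla_b\psi)&\doteq-\tfrac12D^c\bar\psi\,D_ch_{ab}+D_{(a}\big[h_{b)c}D^c\bar\psi-\kappa X_{b)}\big],\\
\delta(\tfrac12\psi_a\psi_b-\phi_a\phi_b)&\doteq D_{(a}\big[(\kappa\bar\psi_{b)}-2\bar\phi_{b)})X\big],\\
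\delta\mathcal S&\doteq\hat\Box X+X_cD^c\bar\psi-(\Gamma_a-\kappa X_a)D^a\bar\phi .
\end{align*}
The terms in $\Upsilon$ cancel all the displayed couplings, and the linear part of (\ref{red}) becomes $(\hat\Box+D^c\bar\psi\,D_c)(h,X)\doteq0$. The substitution $y=e^{\bar\psi/2}(h,X)$ removes the remaining first order term. Hence (\ref{red}) takes the form
\be
\mathcal R(y):=\hat\Box y-\mathsf Py-\mathsf Q\,Dy-\mathsf N(y)=0,\qquad \mathsf P\in\mathcal B^2,\quad \mathsf Q\in\mathcal B^{1+\beta}.
\label{wave}
\en
Every term of (\ref{red}) has weight two, if $D$ has weight one and $\mathcal B^\mu$ has weight $\mu$. Also $e^{-\bar\psi/2}\in\mathcal B^{n/2}$. Taylor's formula therefore shows that $\mathsf N$ is a finite sum of contractions
\be
s\,G(e^{-\bar\psi/2}y)\,D^iy\,D^jy,\qquad i+j\le2,\qquad s\in\mathcal B^{n/2+2-i-j},
\label{N}
\en
with $G$ smooth near zero. Second derivatives enter only through $(\hat g^{ab}-g^{ab})D_aD_by$. Because of the extra factor $t^{-n/2}$ in (\ref{N}), we shall need no null condition.

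Next we construct an approximate solution. In this step we use the coordinates $(u,\rho,\omega)$, and orthonormal frames which are parallel in the $t$ and $\rho$ directions. Let $\Omega$ stand for the Lie derivatives along the three rotations. Let $\mathcal A^\mu$ consist of the fields which vanish for $u\ge0$ and are $O(\rho^{-\mu})$ on bounded intervals of $u$, together with all derivatives by $\partial_u$, $\rho\partial_\rho$ and $\Omega$. The form of $\hat g$ gives
\be
\hat\Box(H/L)+2L^{-1}\partial_u\partial_\rho H\in\mathcal A^{\mu+3}\qquad\text{for }H\in\mathcal A^\mu.
\label{transport}
\en
We start from
\be
H_0=(\sigma-\kappa\Psi\hat g,\ \Psi),\qquad y_0=H_0/L.
\label{H0}
\en
Equations (\ref{wave})--(\ref{transport}) yield $\mathcal R(y_0)\in\mathcal A^{2+\theta}$.

Suppose that $y_j=(H_0+\dots+H_j)/L$, with $H_i\in\mathcal A^{i\theta}$, is independent of $u$ for $u\le-u_0-j$ and satisfies
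\be
\mathcal R(y_j)\in\mathcal A^{2+(j+1)\theta}+\mathcal A^3.
\label{ind}
\en
For $u\le-u_0-j$ each $D$ acting on $y_j$ gains a factor $\rho^{-1}$. So in that whole part of the zone $\mathcal R(y_j)=O(t^{-3})$, with all derivatives. If $(j+1)\theta<1$, take a cutoff $\zeta_j(u)$ equal to $1$ for $u\ge-u_0-j$ and to $0$ for $u\le-u_0-j-1$. Define
\[
H_{j+1}=\frac12\int_u^0\!du'\int_\rho^\infty\!d\rho'\;L\,\zeta_j\,\mathcal R(y_j)\ \in\ \mathcal A^{(j+1)\theta}.
\]
By (\ref{transport}) this correction cancels $\zeta_j\mathcal R(y_j)$ modulo $\mathcal A^3$, and $(1-\zeta_j)\mathcal R(y_j)$ already lies in $\mathcal A^3$. The other terms of (\ref{wave}) change by an element of $\mathcal A^{2+(j+2)\theta}$. Thus (\ref{ind}) holds for $j+1$.

After finitely many steps we obtain a field $y_*$ with $y_*-y_0\in\mathcal A^{1+\theta}$. Let $Z^I$ denote any product of $|I|$ operators $D$ and $\Omega$. Throughout the zone,
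\be
|Z^I\mathcal R(y_*)|\le C_It^{-3},\qquad |Z^ID^iy_*|\le C_It^{-1}(1+|u|)^{-i}\quad(i\le2).
\label{approx}
\en

Now we correct $y_*$ to a true solution $y=y_*+z$. Let $\eta$ be a smooth function of $u/(\alpha t)$ which equals $1$ for $|u|\le\alpha t$ and $0$ for $|u|\ge2\alpha t$, where $\alpha\le1/4$. Consider
\be
\hat\Box z=\eta\big[\mathsf Pz+\mathsf Q\,Dz+\mathsf N(y_*+z)-\mathsf N(y_*)-\mathcal R(y_*)\big]
\label{zeq}
\en
for $t\le T$, with zero data at $t=T$. Where $\eta=1$ this is (\ref{wave}). For the black hole we alter $L$ at bounded $\rho$, so that (\ref{zeq}) is posed on $\mathbb R^3$.

We use the standard local theory of quasilinear wave systems \cite{pde}. Smooth data have a unique smooth local solution, with finite speed of propagation. It continues, with control of all higher Sobolev norms, while its $C^2$ norm stays bounded and the principal part stays close to $\hat\Box$. In particular $z$ has compact spatial support. It vanishes for $u\ge0$, since this is a future set without source. So the alteration of $L$ has no effect.

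Let $\|\cdot\|$ be the $L^2$ norm at fixed $t$, and $\|z\|_\Omega=\sum_{|J|\le2}\|\Omega^Jz\|$. Compactly supported fields $z,z'$ which vanish for $\rho\le t$ satisfy
\be
\|z/u\|\le C\|Dz\|,\qquad |z|\le Ct^{-1}|u|^{1/2}\|Dz\|_\Omega,
\label{hardy}
\en
\be
\|z\,z'\|\le Ct^{-1/2}\min\big(\|Dz\|\,\|z'\|_\Omega,\ \|Dz\|_\Omega\|z'\|\big).
\label{prod}
\en
For (\ref{hardy}), apply the one-dimensional Hardy and Cauchy--Schwarz inequalities to $\rho z$, starting at $\rho=t$, and use $\int|\partial_\rho(\rho z)|^2d\rho=\int\rho^2|\partial_\rho z|^2d\rho$. For (\ref{prod}), integration from $\rho=\infty$ gives $\|z\|_{L^2(\mathbb S^2)}\le C\rho^{-1/2}\|Dz\|$. The rotations enter through the Sobolev inequality on $\mathbb S^2$.

Move the principal part of (\ref{zeq}) to the left, apply $Z^I$ with $|I|\le m$, and multiply by $D_tZ^Iz$. The usual energy identity holds for tensors, because $D$ preserves their norm and $D_t$ commutes with the spatial derivatives. Let $E_m^2$ be the resulting energy, which is comparable to $\sum_{|I|\le m}\|DZ^Iz\|^2$. Take $m\ge8$ and assume, on an interval ending at $T$, that
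\be
E_m\le Kt^{-1/2}.
\label{boot}
\en
Then (\ref{hardy}) gives, on the support of $\eta$ and for $|I|\le m-2$,
\be
|Z^Iz|\le CK|u|^{1/2}t^{-3/2}\le CKt^{-1}.
\label{point}
\en
Thus $|h|+|Dh|\le C_Kt^{-1-n/2}$, which controls the variable principal part. We estimate the remaining terms in $L^2$ as follows.

\begin{enumerate}
\item By (\ref{hardy}), $\|\eta\mathsf PZ^Iz\|\le C\alpha t^{-1}\|DZ^Iz\|$. This constant depends only on the background.

\item Rotations commute with $\hat\Box$, $D$, $\eta$, $\mathsf P$ and $\mathsf Q$. The curvature commutators have the form $O(\rho^{-2})DZ^Jz+O(\rho^{-3})Z^Jz$. These, and the terms where $D$ falls on $\eta\mathsf P$, are at most $C_\alpha t^{-2}E_m$. The terms with $\mathsf Q$ are at most $Ct^{-1-\beta}E_m$.

\item Suppose one displayed factor of (\ref{N}) is $y_*$ and the other is $D^jz$. For $j\ge1$ the coefficient of $Z^JD^jz$ is $O(t^{-1-n/2})$. For $j=0$ it is $O(t^{-1-n/2}(1+|u|)^{-2})$ by (\ref{approx}), and (\ref{hardy}) applies. Apart from the principal term, the bound is $Ct^{-1-n/2}E_m$.

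\item Suppose both displayed factors are $z$. Apply (\ref{prod}). As its first factor choose one with $i=0$, or the one with fewer derivatives if $i=j=1$. Put the two rotations on the factor with fewer operators $Z$. If $i=j=0$, use also (\ref{hardy}) and the extra $t^{-2}$ in $s$. Apart from the principal term, the bound is $Ct^{-(n+1)/2}E_m^2\le CKt^{-1-n/2}E_m$.

\item Derivatives of $G$ produce further factors $Z^J(e^{-\bar\psi/2}y)$. At most one factor $z$ in any term has more than $m-2$ derivatives. If it comes from $G$, or if $z$ enters only through $G$, then (\ref{approx}) and (\ref{point}) bound the term by $C_Kt^{-2-n}|Z^Jz|$. Its norm is at most $C_Kt^{-1-n}E_m$. In all other cases the further factors are bounded, and items 3 and 4 apply.
\end{enumerate}

The source has norm $O(t^{-3/2})$ by (\ref{approx}). At $t=T$ it alone determines the higher time derivatives of $z$. Altogether,
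\be
-\frac{dE_m}{dt}\le\Big(\frac{C_1\alpha}{t}+\frac{C_K}{t^{1+\theta}}\Big)E_m+\frac{C_2}{t^{3/2}},\qquad E_m(T)\le C_2T^{-3/2}.
\label{energy}
\en
Here $C_1$ depends only on the background, and $C_2$ does not depend on $K$. Choose $\alpha$ with $C_1\alpha\le1/4$, then $K=20C_2$, and then $t_0$ so large that $\exp(C_Kt_0^{-\theta}/\theta)\le2$. Gronwall's inequality for $t^{1/4}E_m$ gives $E_m\le10C_2t^{-1/2}$, which improves (\ref{boot}). Hence $z$ exists on $[t_0,T]$ and obeys (\ref{boot}) uniformly in $T$.

We fix $t_0$ using $m=8$. For larger $m$ the same $\alpha$ works beyond some time $t_m$, and the local theory controls $E_m$ on $[t_0,t_m]$. A subsequence with $T\to\infty$ then converges smoothly on compact sets. Its limit solves (\ref{zeq}) and satisfies $E_m\le K_mt^{-1/2}$ for every $m$. We have solved (\ref{red}) on $\mathcal U$, with
\be
Z^Iy=O(t^{-1})\ \text{ on }\mathcal U,\qquad Z^I(y-y_0)=O(t^{-1-\theta})\ \text{ for bounded }u.
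\label{sol}
\en
Increasing $t_0$, we may assume $|h|\ll\alpha$. Then future directed causal curves cannot leave $\mathcal U$ through $u=-\alpha t$.

It remains to prove the gauge condition. Written in terms of $g$, the contracted Bianchi identity of $\tilde g$ is
\[
\nabla^a\mathcal E_{ab}-\tfrac12\nabla_b\mathcal E^a{}_a+\psi^a\mathcal E_{ab}+\mathcal S\phi_b=0 .
\]
Inserting (\ref{red}) and using $\psi-\kappa\phi=\chi$, we find
\be
\Box_\psi\Upsilon_b+\chi^a\nabla_b\Upsilon_a+\big[R_{ab}-\kappa\nabla_a\nabla_b\phi+\phi_a(\kappa\psi_b-2\phi_b)\big]\Upsilon^a=0 .
\label{prop}
\en
By (\ref{B}) and (\ref{sol}), the field $\Xi=e^{\bar\psi/2}\Upsilon$ therefore satisfies
\be
|g^{ab}D_aD_b\Xi|\le Ct^{-1-\theta}(|D\Xi|+|\Xi|).
\label{Xi}
\en
For bounded $u$, its term of order $1/L$ is obtained from (\ref{Ups}) and (\ref{H0}). The tensor $\sigma$ contributes nothing, because it is tangent to the spheres and trace-free. The scalar contributes $(-\kappa+2\kappa-\kappa)\dot\Psi\,du/L=0$. Hence $\Xi$ and $D\Xi$ are $O(t^{-1-\theta})$ for bounded $u$.

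Fix $u_1>1$ and consider the region $u\ge-u_1+t^{-\theta/2}$. The gradient of $u-t^{-\theta/2}$ has squared $\hat g$-norm at most $-\theta t^{-1-\theta/2}$, whereas $h=O(t^{-1-\theta})$. So the boundary is spacelike for large $t$, and its flux has the favorable sign in the backward energy inequality. In this region $\|\Xi\|\le Cu_1\|D\Xi\|$, since $\Xi=0$ for $u\ge0$. The coefficient in (\ref{Xi}) is integrable, so
\[
\|D\Xi\|(t)\le C\|D\Xi\|(T)=O(T^{-\theta}),
\]
with norms taken over this region. Letting $T\to\infty$ shows that $\Upsilon$ vanishes there at late times.

Along a future directed causal curve $du/dt\ge-Ct^{-1-\theta}$. Thus the causal future of any point of $\mathcal U$ lies, at late times, in one of these regions. Uniqueness for the linear equation (\ref{prop}) gives $\Upsilon=0$ at that point. So $\mathcal E=0$ and $\mathcal S=0$ on $\mathcal U$, and $\bg=\tilde g/F$ solves (\ref{field}). It is nondegenerate, because $|R|=[F/(1+d)]^{1/d}$ and $F=e^{\epsilon\sqrt{2/3}\,\phi}$. Equations (\ref{H0}) and (\ref{sol}) give (\ref{main}). Every step commutes with rotations, so a spherically symmetric profile yields a spherically symmetric solution.

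We turn to the properties of these waves. In a $\hat g$-orthonormal frame the background Riemann tensor is $O(\Theta^2t^{-2})$, and $t^{-2}=o(1/\bar r)$. By (\ref{main}), the tidal tensor of $\bg$ is
\be
R_{tAtB}[\bg]=-\frac{\Theta^2}{2\bar r}\Big(\ddot\sigma_{AB}-\epsilon\sqrt{2/3}\;\ddot\Psi\,\delta_{AB}+o(1)\Big).
\label{tidal}
\en
The components $R_{t\rho t\rho}$ and $R_{t\rho tA}$ are $o(\Theta^2/\bar r)$. The profile is thus visible in the curvature, where it dominates the background. The tensor $\sigma$ carries the two usual polarizations, and $\Psi$ is a transverse breathing mode.

Next we compute the energy carried away from the black hole by a spherical wave. Let $r$ be the areal radius of $\tilde g$. Put $W=|\tilde\nabla r|^2$ and $\xi=\phi-\kappa\ln(r/r_0)$. We define the mass function $\mathcal M$ by
\be
e^{\kappa\xi}\,W=\frac{1}{1-\nu^2}\Big(1-\frac{2\mathcal M}{r^{1+\nu}}\Big).
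\label{massdef}
\en
It is a scalar, it equals $M$ on (\ref{BH}), and at $\kappa=0$ it is the Misner--Sharp mass. On the space of spheres, (\ref{ES}) says that $\tilde\nabla_a\tilde\nabla_br+\frac r2\phi_a\phi_b$ is proportional to the metric. For a vector $Y$ with $Yr=0$ this gives $YW=-r(Y\phi)\,\tilde\nabla\phi\cdot\tilde\nabla r$. Substituting $\xi$, we obtain the exact identity
\be
Y\mathcal M=\tfrac12(1-\nu^2)\,r^{2+\nu}e^{\kappa\xi}\,(Y\xi)\,\tilde\nabla\xi\cdot\tilde\nabla r .
\en
Normalize $Yu=1$. When $\sigma=0$, equation (\ref{main}) gives $r=\bar r+O(t^{-\theta})$, and
\[
dr=\frac{r^\nu}{\sqrt{1-\nu^2}}\,\big(d\rho+o(1)\big),\qquad d\xi=\frac{\dot\Psi\,du+o(1)}{r},\qquad \tilde g^{ab}=r^{-2\nu}\big(\hat g^{ab}+o(1)\big).
\]
Hence $Y\mathcal M\to-\frac12\sqrt{1-\nu^2}\,\dot\Psi^2$, uniformly for bounded $u$. Integration from $u=0$ at fixed $r$ proves (\ref{loss}) and completes (a). In particular, every nonincreasing mass function with $\sqrt{-\dot M}$ smooth and compactly supported occurs in vacuum. The null fluid that drives the round solution of \cite{zhang} can be replaced by gravitational radiation.

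Now consider the global structure on the Friedmann background. We have $\bg=\Theta(t)^2(\hat g+k)$ with $|k|+|Dk|\le Ct^{-3/2}$. For $d>0$, $\Theta\simeq t$ and $|\partial_t\Theta^2|\le Ct$. For $d<0$, $\Theta^2=e^\chi\to1$ and $|\partial_t\Theta^2|\le Ct^{-1-\beta}$. The slice $t=\sqrt{t_0^2+\rho^2/(1+\alpha)^2}$ lies in $\mathcal U$ and has slope below $1/(1+\alpha)$. For $t_0$ large it is uniformly spacelike, and therefore complete. Causal curves have coordinate speed below $1+\alpha/2$, so the slice is a Cauchy surface for its future. For the same reason $t\to\infty$ on every future inextendible causal curve.

Let $v=d\gamma/ds$ be the tangent of a causal geodesic, with $\bg(v,v)=0$ or $-1$. Put $\varpi=-\bg(\partial_t,v)\simeq\Theta^2dt/ds$. The geodesic equation gives $d\varpi/ds=-\frac12(\partial_t\bg)(v,v)$, and hence
\[
\frac{d\varpi^2}{dt}\le C|\partial_t\Theta^2|+Ct^{-3/2}\varpi^2 .
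\]
It follows that $\varpi\le C\Theta$ for both signs of $d$. Thus $ds/dt$ is bounded below by a positive constant, and (b) is proved.

Finally we let $d\to0$. For $|d|\le1/20$ we have $\beta\ge0.8/|d|$ and $\lambda\le1/|d|$. Normalize $t$ in (\ref{FRW}) by $t-\tau\to0$ at infinity. For $t\ge e$ and $|X|\le1/10$,
\be
\bar\psi-\ln t,\qquad \bar\phi+\sqrt{3/2}\,\ln t,\qquad e^\psi V(\phi)\qquad\text{are }O\big(t^{-1/(2|d|)}\big).
\label{small}
\en
This holds uniformly in $d$, with all derivatives by $t\partial_t$ and $\partial_X$. Indeed, $w=O(t^{-0.8/|d|})$ and $e^{\lambda|X|}\le t^{0.1/|d|}$. Each derivative costs a factor $O(1/|d|)$, which the spare factor $t^{-0.2/|d|}$ absorbs.

Consider the limiting system with $V=0$, $\bar\psi=\ln t$ and $\bar\phi=-\sqrt{3/2}\,\ln t$. It satisfies (\ref{B}), so our construction gives a solution $y_*+z^{(0)}$, with Einstein frame fields $(\tilde g^{(0)},\phi^{(0)})$. By (\ref{small}), the same $y_*$ satisfies (\ref{approx}) for all $|d|\le1/20$, and all constants in (\ref{energy}) are uniform. We obtain solutions $y_*+z^{(d)}$ with common $\alpha$, common $t_0\ge e$, and common bounds $K_m$.

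Subtract the equations (\ref{zeq}) for $z^{(d)}$ and $z^{(0)}$. The change of coefficients gives a source $O(t^{-1/(2|d|)})$ on the support of $\eta$. Every other term contains a factor $z^{(d)}-z^{(0)}$. Items 1--5 apply to these terms, with the bound $K_{m+1}$ used for the other factors. So the energy of the difference obeys the differential inequality (\ref{energy}) with source $Ct^{3/2-1/(2|d|)}$. It also satisfies $T^{1/4}E_m(T)\to0$. Therefore
\be
E_m[z^{(d)}-z^{(0)}]\le C_m\,t^{5/2-1/(2|d|)}.
\en
Together with (\ref{hardy}) and (\ref{small}), this proves (\ref{limit}) for
\be
\bg_\pm=\tilde g^{(0)}/F_\pm,\qquad F_\pm=e^{\pm\sqrt{2/3}\,\phi^{(0)}}.
\en
In terms of $\bg_\pm$, equations (\ref{ES}) with $V=0$ are the vacuum Brans--Dicke equations with zero coupling parameter, $F_\pm R_{ab}=\nabla_a\nabla_bF_\pm$ and $\Box F_\pm=0$. Thus both limits are scalar-flat. The trace of (\ref{tidal}) gives $\bar r\,R_{tt}[\bg_\pm]\to\pm\sqrt{2/3}\,\ddot\Psi$, which is not identically zero if $\Psi\not\equiv0$. This completes the proof of the theorem.

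Part (c) gives a precise meaning to the non perturbative behavior proposed in \cite{zhang}. The curvature $R$ tends to zero exponentially in $1/|d|$, so $F=(1+d)|R|^d$ need not tend to one. The spherical wave keeps its full amplitude in the limit. The two one-sided limits also differ: behind the wave $\bg_-$ is Minkowski space, while $\bg_+$ is $t^2$ times the Minkowski metric. The difference $\bg-\bg_\epsilon$ is nonzero, since $R\neq0$, yet it vanishes to every order in $d$.

To summarize, $R^{1+d}$ gravity has nondegenerate vacuum waves with round fronts for arbitrarily small $d$ of either sign, and all three polarizations have free profiles. For each sign of $d$, one of the two backgrounds has $R>0$. Spherical waves reduce the mass of a Clifton--Barrow black hole according to (\ref{loss}). On the Friedmann background the waves are future complete, and the spherical ones do not approach vacuum general relativity as $d\to0$. Our solutions are given by an existence proof with an explicit leading term. They live to the future of a time $t_0$ that depends on the profile. We do not address their continuation to the past, their matching to a material source, or their stability.

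\end{document}
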